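\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RR{{\mathbb R}}
\numberwithin{equation}{section}

\begin{document}
\title[On Uniqueness and Nonuniqueness of Nodal Solutions]
{On Uniqueness and Nonuniqueness of Nodal Radial Solutions for the
Subcritical Brezis--Nirenberg Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35J61, Secondary 35A02, 34C10}
\keywords{Nodal solutions, uniqueness, Pohozaev function.}

\begin{abstract}
We study sign changing radial solutions of
$$
-\Delta u=\lambda u+|u|^{p-1}u\quad\mbox{in } B,\qquad
u=0\quad\mbox{on }\partial B,
$$
where $B$ is the unit ball of $\RR^N$, $N\ge2$, and $\lambda>0$. For
$1<p\le (N+3)/(N-1)$, a range which contains the cubic equation in
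dimension three, we prove that a radial solution is determined up to
sign by its number of nodal domains, and that it is radially
nondegenerate. For $N=5$ we show that uniqueness fails for some
subcritical exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the semilinear Dirichlet problem
$$
-\Delta u=\lambda u+|u|^{p-1}u\quad\mbox{in}\quad B,\qquad
u=0\quad\mbox{on}\quad\partial B,\leqno{(P_\lambda)}
$$
in the unit ball $B$ of $\RR^N$, with $N\ge2$, $p>1$ and $\lambda>0$.
By a {\em $k$-solution} we mean a classical radial solution with
$u(0)>0$ and exactly $k$ nodal domains. We denote by
$\lambda_1<\lambda_2<\cdots$ the radial Dirichlet eigenvalues of
$-\Delta$ in $B$. When $p$ is {\em subcritical}, that is,
$(N-2)p<N+2$, it is well known that a $k$-solution exists precisely
for $\lambda<\lambda_k$. The question is whether there is only one.

For $k=1$ the answer is affirmative. This was proved by Ni and Nussbaum
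\cite{NN} for $p\le N/(N-2)$, and up to the critical exponent in
\cite{KL}, \cite{Z}, \cite{S}, \cite{AY}.

For $k\ge2$ the available results concern other equations. If
$\lambda=0$, uniqueness is a consequence of scaling, and weighted pure
powers are treated in \cite{Y}, \cite{Ta}. If $\lambda<0$, after partial
results such as \cite{CGY}, Tang \cite{T} proved uniqueness for $N\ge3$
and all subcritical $p$, as part of his solution of the
Berestycki--Lions conjecture. His method has been extended in \cite{YZ}
to nonlinearities $f$ which are negative for small $s>0$ and for which
$sf'(s)/f(s)$ decreases where $f>0$. For $f(s)=\lambda s+s^p$ with
$\lambda>0$ both assumptions fail, and in fact $sf'(s)/f(s)$ increases.
To our knowledge, for $N\ge2$ and $k\ge2$ the literature contains no
exponent $p$ for which uniqueness is proved on the whole interval
$0<\lambda<\lambda_k$.

The purpose of this paper is to prove such a result, which we do in
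Theorem \ref{th1}. In Theorem \ref{th2} we show that, unlike in the
cases $k=1$ and $\lambda\le0$, subcriticality alone is not enough.

Both theorems are statements about the zeros of the solution
$u(r,\alpha)$ of
\begin{equation}\label{ivp}
u_{rr}+\frac{N-1}{r}u_r+u+|u|^{p-1}u=0,\qquad u(0)=\alpha>0,\quad u_r(0)=0.
\end{equation}
The reduction is standard. We record it in the next proposition, whose
proof is given in the appendix.

\begin{proposition}\label{p1}
Let $N\ge2$ and $p>1$. The function $u(\cdot,\alpha)$ has infinitely
many zeros $z_1(\alpha)<z_2(\alpha)<\cdots$. They are simple, of class
$C^1$ in $\alpha$, and continuous in $(\alpha,p)$. Moreover:
\begin{enumerate}
\item[(i)] The $k$-solutions of $(P_\lambda)$ are the functions
$\lambda^{1/(p-1)}u(\sqrt\lambda\,r,\alpha)$ for which
$z_k(\alpha)^2=\lambda$.
\item[(ii)] $z_k(\alpha)^2<\lambda_k$, and $z_k(\alpha)^2\to\lambda_k$ as
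$\alpha\to0$.
\item[(iii)] If $p$ is subcritical, then $z_k(\alpha)\to0$ as
$\alpha\to\infty$.
\end{enumerate}
\end{proposition}

Our main result is the following.

\begin{theorem}\label{th1}
Suppose that $N\ge2$ and
$$
1<p\le\frac{N+3}{N-1}.\leqno{(H)}
$$
Then $z_k'(\alpha)<0$ for all $k\ge1$ and $\alpha>0$. For every $k\ge1$
and every $\lambda\in(0,\lambda_k)$, problem $(P_\lambda)$ has exactly
one $k$-solution $u$. On radial functions with Dirichlet boundary
conditions, the operator $-\Delta-\lambda-p|u|^{p-1}$ has trivial kernel
and exactly $k$ negative eigenvalues.
\end{theorem}

\begin{remark}
Condition $(H)$ reads $p\le5$ for $N=2$ and $p\le3$ for $N=3$. It goes
beyond the $L^2$-critical exponent $1+4/N$ in every dimension. Since
$$
\frac{N+3}{N-1}\ge\frac{N}{N-2}\qquad\mbox{for }N\ge3,
$$
Theorem \ref{th1} extends the uniqueness theorem of \cite{NN} for
$(P_\lambda)$, in these dimensions, to any number of nodal domains.
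\end{remark}

\begin{remark}
Together with \cite[Theorem 1]{T} and the scaling argument for
$\lambda=0$, Theorem \ref{th1} classifies all radial solutions for
$N\ge3$, $p$ as in $(H)$ and every real $\lambda$. Apart from zero,
there is one pair $\pm u$ for each $k$ with $\lambda<\lambda_k$, and
there are no others.
\end{remark}

In the opposite direction we have

\begin{theorem}\label{th2}
Suppose that $N=5$ and $k\ge2$. There exist $p_k<7/3$ and a nonempty
open interval $I_k\subset(0,\lambda_{k-1})$ such that $(P_\lambda)$ has
at least three $k$-solutions whenever $p_k<p<7/3$ and $\lambda\in I_k$.
\end{theorem}

\begin{remark}
Thus for $N=5$ uniqueness holds when $p\le2$, and is lost before the
critical exponent $7/3$ is reached. Theorem \ref{th2} is a short
consequence of the analysis of the critical equation in \cite{ABP},
\cite{GG}, \cite{AGGPV}. We do not claim that $(H)$ is optimal. Apart
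from Theorem \ref{th2}, the subcritical exponents above $(N+3)/(N-1)$
are left open here.
\end{remark}

The paper has two further sections. In section \ref{main} we use the
positivity of a Pohozaev function to reduce the linearized equation to
a scalar equation of first order. We then construct upper solutions of
that equation and prove both theorems. The appendix contains the proof
of Proposition \ref{p1}.

\section{A Pohozaev type function and proof of the theorems}\label{main}

Following the method of Kolodner and Coffman \cite{K}, \cite{C}, we
study $v=\partial u/\partial\alpha$ for a fixed $\alpha>0$. Let
$$
m=\frac2{p-1},\quad \nu=\frac{N-2}2,\quad \delta=m-\nu,\quad
\kappa=1-\delta,\quad c=m(\nu-\delta).
$$
Then $p$ is subcritical if and only if $\delta>0$, and $(H)$ is
equivalent to $\delta\ge1/2$. We use the Emden--Fowler variables
$$
t=\log r,\qquad x=r^2=e^{2t},\qquad w=r^mu,\qquad \eta=r^mv,
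$$
and a prime on a function of $t$ stands for $d/dt$. Thus
\begin{align}
w''-2\delta w'+(x-c+|w|^{p-1})w&=0,\label{w}\\
\eta''-2\delta \eta'+(x-c+p|w|^{p-1})\eta&=0.\label{eta}
\end{align}
Let us define
$$
D=w'^2-ww'',\qquad \Pi=\frac{p-1}{p+1}|w|^{p+1},
$$
$$
M=w'\eta-w\eta',\qquad W=w'\eta'-w''\eta .
$$
Up to the factor $e^{2\delta t}$, $D-\Pi$ is the classical Pohozaev
function, and $M$ and $W$ are the Wronskians of $v$ with $u$ and with
$ru_r+mu$. These are familiar tools in uniqueness proofs. For nodal
solutions they are used in \cite{T} and \cite{YZ}, as is the quotient
$v/u_r$, whose place is taken below by $\eta/w'$. Their properties are
collected in our first lemma.

\begin{lemma}\label{l1}
Let $\delta>0$. Then $D>\Pi\ge0$ on $\RR$, the functions $M$ and $W$
have no common zero, and
\begin{gather}
D\eta=w'M+wW,\qquad W'=2\delta W+2xw\eta,\label{id1}\\
\Bigl(\frac MD\Bigr)'=\frac{w^2}{D^2}\bigl((p-1)|w|^{p-1}W-2xM\bigr).
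\label{id2}
\end{gather}
Moreover $M$ and $W$ are positive near $t=-\infty$, and
\begin{equation}\label{lim}
\lim_{t\to-\infty}\frac{DW}{xMw^2}=\frac{2m}{N}\bigl(1+\alpha^{1-p}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{id1} is algebraic. By \eqref{w}, the
function $w'$ satisfies \eqref{eta} with right hand side $-2xw$. This
gives the second identity, and also
$$
D'=2\delta D+(p-1)|w|^{p-1}ww'+2xw^2 .
$$
Since $M'=2\delta M+(p-1)|w|^{p-1}w\eta$, we obtain \eqref{id2}.

We have $u_{rr}(0)=-(\alpha+\alpha^p)/N$, $v(0)=1$, $v_r(0)=0$ and
$v_{rr}(0)=-(1+p\alpha^{p-1})/N$. Hence, as $r\to0$,
$$
D\sim\frac{2\alpha(\alpha+\alpha^p)}{N}r^{2m+2},\quad
M\sim\frac{(p-1)\alpha^p}{N}r^{2m+2},\quad
W\sim\frac{2\alpha}{N}r^{2m+2},
$$
where the last relation follows from the other two and \eqref{id1}.
This proves the assertions near $-\infty$. It also shows that
$e^{-2\delta t}(D-\Pi)=O(r^N)$ there, so that $D>\Pi$ follows from the
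Pohozaev identity
\begin{equation}\label{poh}
\bigl(e^{-2\delta t}(D-\Pi)\bigr)'=2e^{-2\delta t}(\delta\Pi+xw^2).
\end{equation}
Finally, the linear map $(\eta,\eta')\mapsto(M,W)$ has determinant
$D>0$, and $(\eta,\eta')$ never vanishes.
\end{proof}

We call $t$ {\em admissible} if at this point either
$$
W>0\ \mbox{ and }\ M>0,\qquad\mbox{or}\qquad
W\le0\ \mbox{ and }\ \eta w'>0 .
$$
By \eqref{id1},
\begin{equation}\label{W0}
D\eta w'=w'^2M\qquad\mbox{wherever }W=0 .
\end{equation}
Thus at an admissible zero of $W$ both $M$ and $\eta w'$ are positive.
It follows that the admissible set is open. By Lemma \ref{l1} it
contains a neighbourhood of $-\infty$. On this set we define
$$
\sigma=\begin{cases}-\dfrac{DW}{xM}&\mbox{ if }W\ge0,\\[2ex]
-\dfrac{w'W}{x\eta}&\mbox{ if }W\le0,\end{cases}
\qquad\qquad S=w^2+\sigma .
$$
Note that $\sigma$ has the sign of $-W$. The reason for using two
different denominators is shown by the next lemma: where $\sigma>0$, the
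power nonlinearity drops out of the equation for $S$.

\begin{lemma}\label{l2}
Let $\delta>0$. On the admissible set $S$ is of class $C^1$, and
\begin{equation}\label{S}
S'+2\kappa\sigma=
\begin{cases}
\dfrac{x\sigma^2}{w'^2}&\mbox{ if }\sigma\ge0,\\[2ex]
\dfrac{xw^2\sigma}{D^2}\bigl(4D+(p-1)|w|^{p-1}\sigma\bigr)
&\mbox{ if }\sigma\le0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Where $\eta w'>0$, let $\vartheta=\eta/w'$, so that
$\vartheta'=W/w'^2$. If $x\sigma=-W/\vartheta$, then \eqref{id1} gives
$$
(x\sigma)'=2\delta x\sigma-2xww'+\frac{x^2\sigma^2}{w'^2}.
$$
Where $M>0$, let $\xi=M/D$. If $x\sigma=-W/\xi$, then by \eqref{id1} and
\eqref{id2},
$$
\frac\eta\xi=w'-\frac{x\sigma w}{D},\qquad
\frac{\xi'}{\xi}=-\frac{xw^2}{D^2}\bigl(2D+(p-1)|w|^{p-1}\sigma\bigr),
$$
and therefore
\begin{align*}
(x\sigma)'&=2\delta x\sigma-2xw\frac\eta\xi-x\sigma\frac{\xi'}\xi\\
&=2\delta x\sigma-2xww'
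+\frac{x^2w^2\sigma}{D^2}\bigl(4D+(p-1)|w|^{p-1}\sigma\bigr).
\end{align*}
As $(x\sigma)'=x(\sigma'+2\sigma)$, we obtain \eqref{S}. Near an
admissible zero of $W$ both expressions for $\sigma$ are of class $C^1$.
At such a zero both vanish and both have derivative $-2ww'$. Hence $S$
is of class $C^1$.
\end{proof}

Our third lemma is a comparison principle for \eqref{S}.

\begin{lemma}\label{l3}
Let $\delta>0$. Let $A$ be locally Lipschitz on $\RR$, set $d=A-w^2$,
and assume that
\begin{enumerate}
\item[(A1)] $w'\ne0$ on $\{d>0\}$, and $A'+2\kappa d\ge xd^2/w'^2$
a.e.\ on this set,
\item[(A2)] $A'+2\kappa d\ge0$ a.e.\ on $\{d\le0\}$,
\item[(A3)] $4D+(p-1)|w|^{p-1}d>0$ on $\RR$,
\item[(A4)] $S<A$ near $t=-\infty$.
\end{enumerate}
Then every $t\in\RR$ is admissible.
\end{lemma}

\begin{proof}
Let $(-\infty,\tau)$ be the largest interval of admissible points on
which $\gamma:=A-S=d-\sigma$ is positive, and suppose that
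$\tau<\infty$. By (A3) there is $\varepsilon>0$ with
$$
4D+(p-1)|w|^{p-1}(d-\varepsilon)\ge0\quad\mbox{on }[\tau-1,\tau].
$$
We claim that at almost every point of $[\tau-1,\tau)$ where
$\gamma<\varepsilon$,
$$
\gamma'+2\kappa\gamma=(A'+2\kappa d)-(S'+2\kappa\sigma)\ge0 .
$$
If $\sigma>0$, then $d>\sigma>0$, and the claim follows from (A1) and
\eqref{S}. If $\sigma\le0$, then $S'+2\kappa\sigma\le0$ by \eqref{S} and
the choice of $\varepsilon$, while $A'+2\kappa d\ge0$ by (A1) and (A2).
Gronwall's lemma, applied to $\min\{\gamma,\varepsilon\}$, now gives
$\varepsilon_1>0$ such that
\begin{equation}\label{gap}
d-\sigma\ge\varepsilon_1\quad\mbox{on }[\tau-1,\tau).
\end{equation}

We show next that $\tau$ is admissible.

If $W(\tau)>0$, then $W$ and $M$ are positive in a left neighbourhood of
$\tau$. There \eqref{id2} gives $(M/D)'\ge-C\,M/D$ for some constant
$C$, and so $M(\tau)>0$.

If $W(\tau)=0$, then $M(\tau)\ne0$, and the definition of $\sigma$ gives
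$\liminf_{t\to\tau^-}\sigma\ge0$. By \eqref{gap} we have $d(\tau)>0$,
and so $w'(\tau)\ne0$. By \eqref{W0}, $M$ and $\eta w'$ are nonzero and
have the same sign at $\tau$. One of them is positive at each $t<\tau$,
hence both are positive at $\tau$.

If $W(\tau)<0$, then $0<\sigma\le d-\varepsilon_1$ in a left
neighbourhood of $\tau$. Again $d(\tau)>0$ and $w'(\tau)\neq0$. Letting
$t\to\tau^-$ in
$$
\frac{\eta}{w'}=-\frac{W}{x\sigma}>-\frac{W}{xd}
$$
we find that $\eta w'>0$ at $\tau$.

Thus $\tau$ is admissible, and $\gamma(\tau)\ge\varepsilon_1$. Since the
admissible set is open, this contradicts the definition of $\tau$.
\end{proof}

Observe that (A3) holds automatically if $d\ge0$. It also holds if
$A\ge0$ and $p\le3$, because then
\begin{equation}\label{A3}
-(p-1)|w|^{p-1}d\le(p+1)\Pi\le4\Pi<4D .
\end{equation}

It remains to find $A$.

\begin{lemma}\label{l4}
Under $(H)$ there is a locally Lipschitz function $A$ satisfying
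{\rm (A1)--(A4)}.
\end{lemma}

\begin{proof}
{\em Case 1: $\delta\ge1$.} We take $A=0$. Then $d=-w^2\le0$ and
$\kappa\le0$, which gives (A1) and (A2). Since $p\le1+4/N\le3$, (A3)
follows from \eqref{A3}. Since $2m\ge N$, (A4) follows from \eqref{lim}.

\medskip

From now on $1/2\le\delta<1$. We set
$$
b=2\delta-1=1-2\kappa\in[0,1),\qquad g(s)=\frac m{m+1}\,s^{1/m}.
$$
Then $0<\kappa\le1/2$, $sg'(s)=g(s)/m$ and $\Pi=g(w^2)w^2/m$. By
\eqref{w}, the energy $\mathcal H=w'^2+(x-c+g(w^2))w^2$ satisfies
\begin{equation}\label{H}
\mathcal H'=4\delta w'^2+2xw^2 .
\end{equation}

\medskip

{\em Case 2: $1/2\le\delta<1$ and $N=2,3$.} Here $c\le0$ and $m\ge1/2$.
In particular $\mathcal H>0$, and we define $A>0$ by
$$
(x-c+g(A))A=\mathcal H .
$$
This function is of class $C^1$, and $d\ge0$, with equality exactly when
$w'=0$. Hence (A3) holds. So does (A4), because $\sigma<0$ near
$-\infty$. From \eqref{H},
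$$
\Lambda A'=4\delta w'^2-2xd,\qquad\mbox{where}\quad
\Lambda=x-c+\Bigl(1+\frac1m\Bigr)g(A).
$$
Thus $A'=0$ where $d=0$, which is (A2).

Where $d>0$, let $\ell=w'^2/d$. Since $g$ is increasing,
$\ell\ge x-c+g(A)>x$. Hence $\theta:=1-x/\ell\in(0,1)$, and
$$
\Lambda\le x+3(\ell-x)=(1+2\theta)\ell .
$$
It follows that
$$
A'=\frac{2(b+\theta)\ell}{\Lambda}\,d
\ge\frac{2(b+\theta)}{1+2\theta}\,d\ge bd .
$$
Therefore $A'+2\kappa d\ge d\ge xd^2/w'^2$, which is (A1).

\medskip

{\em Case 3: $1/2\le\delta<1$ and $N\ge4$.} Now $\nu\ge1$, so that
$$
m\ge3/2,\qquad p\le7/3,\qquad c\ge m\kappa .
$$
We modify the energy by setting $c_1=c+4\kappa b$, $\zeta=w'-2bw$ and
$$
K=\mathcal H-2bww'-4\kappa bw^2=w'\zeta+(x-c_1+g(w^2))w^2 .
$$
Equation \eqref{w} gives
$$
(ww')'=w'^2+2\delta ww'-K+w'\zeta-4\kappa bw^2-\Pi ,
$$
and combining this with \eqref{H} we obtain
\begin{equation}\label{K}
K'=2bK+2\kappa(w'\zeta+\zeta^2)+2xw^2+2b\Pi .
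\end{equation}
Since $w'=\zeta+2bw$, we also have
\begin{equation}\label{sq}
w'\zeta+\zeta^2\ge-\frac12b^2w^2,\qquad
2w'\zeta+\zeta^2\ge-\frac43b^2w^2 .
\end{equation}

We prove first that $K>0$ on $\RR$. As $w'/w\to m$ at $-\infty$,
\begin{equation}\label{K0}
\lim_{t\to-\infty}\frac K{w^2}=2\kappa(m-2b)=2\kappa(\nu-1+3\kappa)
\ge6\kappa^2 .
\end{equation}
At a first zero of $K$ we would have $K'\le0$, and also $w\ne0$, since
the zeros of $w$ are simple. If $w'\zeta\ge0$ at that point, then
\eqref{K} gives $K'>0$. If $w'\zeta<0$, then $x+g(w^2)>c_1\ge m\kappa$,
so that $2xw^2+2b\Pi>2\kappa bw^2$, and \eqref{K} and \eqref{sq} give
$K'>0$ again. Hence there is no such zero.

We may therefore define $A>0$ by
$$
A\,L(t,A)=K,\qquad
L(t,s)=\max\Bigl\{\frac x{2\kappa}+\kappa b,\ x-c_1+g(s)\Bigr\}.
$$
The difference quotients of $s\mapsto sL(t,s)$ are at least $x$, so $A$
is well defined and locally Lipschitz. Condition (A3) follows from
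\eqref{A3}. By \eqref{lim}, $S/w^2$ has a limit at $-\infty$ which is
smaller than $1-2m/N=2\kappa/N<\kappa$. On the other hand
$L(t,\kappa w^2)\to\kappa b$, so \eqref{K0} shows that $A>\kappa w^2$
near $-\infty$. This proves (A4).

To verify (A1) and (A2) we write
$$
\ell=L(t,A),\qquad \rho=\ell-(x-c_1+g(w^2)).
$$
Then
\begin{equation}\label{rho}
w'\zeta=\ell d+\rho w^2,\quad \rho\ge g(A)-g(w^2),\quad
x\le2\kappa\ell,\quad \ell\ge x+\kappa b .
\end{equation}
If $d>0$, then $\rho>0$ and $0<\ell d\le w'\zeta$. Hence $w'\neq0$, and
\begin{equation}\label{star}
\ell\,\frac{xd^2}{w'^2}\le2\kappa\zeta^2\qquad\mbox{on }\{d>0\}.
\end{equation}
The line is the union of two closed sets, on each of which one of the
two entries realizes the maximum defining $\ell$. Almost everywhere on
either set we may differentiate the corresponding form of the equation
$A\ell=K$.

\smallskip

(a) {\em The set where $\ell=x/(2\kappa)+\kappa b$.} Here
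$\ell A'=K'-xA/\kappa$. From \eqref{K} and \eqref{rho} we find
\begin{equation}\label{a}
\ell(A'+2\kappa d)=2\kappa b^2A+4\kappa^2bd+2\kappa\rho w^2
+2\kappa\zeta^2+2b\Pi .
\end{equation}
If $d>0$, the right hand side is at least $2\kappa\zeta^2$, and
\eqref{star} gives (A1).

Suppose that $d\le0$, and recall that $d\ge-w^2$. If
$\rho\ge2\kappa b$, the right hand side of \eqref{a} is clearly
nonnegative. If $\rho<2\kappa b$, then
$$
g(w^2)=\ell-x+c_1-\rho\ge c\ge m\kappa ,
$$
so that $\Pi\ge\kappa w^2$. Moreover $\rho w^2\ge w'\zeta$ by
\eqref{rho}. By \eqref{sq}, the right hand side of \eqref{a} is then at
least
$$
(-4\kappa^2b-\kappa b^2+2\kappa b)w^2=\kappa b^2w^2\ge0 .
$$
This gives (A2).

\smallskip

(b) {\em The set where $\ell=x-c_1+g(A)$.} With $\Lambda=\ell+g(A)/m$ we
have $\Lambda A'=K'-2xA$, that is,
\begin{equation}\label{b}
\Lambda A'=2b\ell A-2xd+2\kappa(w'\zeta+\zeta^2)+2b\Pi .
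\end{equation}

Suppose that $d>0$. We have to show that
$A'\ge E:=xd^2/w'^2-2\kappa d$. By \eqref{b}, \eqref{rho} and
\eqref{star},
\begin{equation}\label{b1}
\Lambda A'\ge2\kappa b^2A+2\kappa\zeta^2-2\kappa\ell d
\ge2\kappa b^2A+\ell E .
\end{equation}
Using \eqref{rho} once more,
$$
E\le2\kappa d\Bigl(\frac{\ell d}{w'^2}-1\Bigr)
=2\kappa d\Bigl(-2b\frac w{w'}-\rho\frac{w^2}{w'^2}\Bigr)
\le\frac{2\kappa b^2d}{\rho}.
$$
Since $m\ge1$, the function $g$ is concave, so that
$\rho\ge g'(A)d=g(A)d/(mA)$. Hence $Eg(A)/m\le2\kappa b^2A$, and
\eqref{b1} yields $\Lambda A'\ge\Lambda E$. This is (A1).

Suppose finally that $d\le0$. The function
$\phi(s)=(x-c_1+g(s))s$ is convex and has slope $\Lambda$ at $A$, so
that $w'\zeta=\phi(A)-\phi(w^2)\le\Lambda d$. By \eqref{b} and
\eqref{sq},
$$
\Lambda(A'+2\kappa d)\ge2\kappa(2w'\zeta+\zeta^2)+2b\Pi
\ge2bw^2\Bigl(\frac{g(w^2)}m-\frac43\kappa b\Bigr).
$$
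Now $g(w^2)\ge g(A)=\ell-x+c_1\ge c+5\kappa b$, and thus
$$
\frac{g(w^2)}m\ge\nu-\delta+\frac{5\kappa b}{m}\ge\frac43\kappa b .
$$
The last inequality holds for $N=4$ because $\nu>\delta$ and $m<2$. It
holds for $N\ge5$ because $\nu-\delta>1/2$ and $\kappa b\le1/8$. This
gives (A2) and completes the proof.
\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{l3} and \ref{l4}, every $t$ is admissible. At a zero of
$w$ we have $M=\eta w'$, so that both alternatives in the definition of
admissibility give $\eta w'>0$. In the original variables,
\begin{equation}\label{sign}
v(z_j)\,u_r(z_j)>0\qquad\mbox{for all }j\ge1 .
\end{equation}
Differentiating $u(z_k(\alpha),\alpha)=0$ we obtain
$$
z_k'(\alpha)=-\frac{v(z_k)}{u_r(z_k)}<0 .
$$
By Proposition \ref{p1}, $\alpha\mapsto z_k(\alpha)^2$ is a bijection
from $(0,\infty)$ onto $(0,\lambda_k)$. Hence there is exactly one
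$k$-solution for each $\lambda\in(0,\lambda_k)$.

We count next the zeros of $v$. Put $z_0=0$. By \eqref{sign} and
$v(0)=1$, the function $v$ has opposite signs at the two ends of each
interval $(z_{j-1},z_j)$. At a zero of $\eta$, admissibility forces
$M>0$, that is, $w\eta'<0$. Thus $v_r$ has the same strict sign at all
the zeros of $v$ in $(z_{j-1},z_j)$, and so there is exactly one of
them. It follows that $v$ has exactly $k$ zeros in $(0,z_k)$, and that
$v(z_k)\ne0$.

Up to a constant factor, $v(z_kr)$ is the only regular radial solution
of the equation linearized at the $k$-solution. The radial Dirichlet
kernel is therefore trivial, and by Sturm's oscillation theorem there
are exactly $k$ negative radial eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We use two known facts about the critical case $N=5$, $p=7/3$, $k\ge2$.
First, there is $\lambda^*>0$ such that no $k$-solution exists for
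$0<\lambda<\lambda^*$, see \cite{ABP}. Second, along any sequence of
$k$-solutions with $u(0)\to\infty$, one has $\lambda\to\lambda_{k-1}$,
and eventually $\lambda<\lambda_{k-1}$, see \cite[Theorem 1.2]{AGGPV}
and also \cite{GG}.

Let us write $\lambda(\alpha,p)=z_k(\alpha)^2$. By the first fact, the
central value $\lambda(\alpha,7/3)^{3/4}\alpha$ of the corresponding
$k$-solution tends to infinity with $\alpha$. By the second, there are
$\alpha_1<\alpha_2$ and numbers $\mu_1,\mu_2$ such that
$$
\lambda(\alpha_1,p)<\mu_1<\mu_2<\lambda(\alpha_2,p)<\lambda_{k-1}
$$
for $p=7/3$. By continuity these inequalities persist for $p$ in some
interval $(p_k,7/3)$. For such $p$, Proposition \ref{p1} shows that
$\lambda(\alpha,p)$ tends to $\lambda_k$ as $\alpha\to0$ and to $0$ as
$\alpha\to\infty$. Hence it takes every value in $I_k=(\mu_1,\mu_2)$ on
each of the intervals $(0,\alpha_1)$, $(\alpha_1,\alpha_2)$ and
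$(\alpha_2,\infty)$. The three resulting $k$-solutions have different
values at the origin.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p1}]
The energy
$\frac12u_r^2+\frac12u^2+\frac1{p+1}|u|^{p+1}$ is nonincreasing along
solutions of \eqref{ivp}, so $u$ is defined for all $r\ge0$. The
standard theory of this initial value problem shows that $u$ has only
simple zeros, is of class $C^1$ in $\alpha$, and depends continuously on
$(\alpha,p)$ in $C^1_{\rm loc}[0,\infty)$.

Let $\varphi$ be the radial solution of $\Delta\varphi+\varphi=0$ with
$\varphi(0)=1$. Its zeros are the numbers $\sqrt{\lambda_k}$. By Sturm's
comparison theorem, $z_k(\alpha)$ exists and is smaller than
$\sqrt{\lambda_k}$. Its regularity follows from the implicit function
theorem. As $\alpha\to0$ we have $u/\alpha\to\varphi$ in
$C^1_{\rm loc}[0,\infty)$, which proves (ii). Statement (i) is a change
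of scale.

We now prove (iii). As $\alpha\to\infty$, the functions
$\alpha^{-1}u(\alpha^{-(p-1)/2}r,\alpha)$ converge in
$C^1_{\rm loc}[0,\infty)$ to the radial solution $U$ of
$\Delta U+|U|^{p-1}U=0$ with $U(0)=1$. It is thus enough to recall why
$U$ has infinitely many zeros, all of which are simple.

The function $w=r^mU$ satisfies \eqref{w}, and hence \eqref{poh}, with
$x$ replaced by $0$. As $\delta>0$, it follows that $D-\Pi\ge C>0$ for
$t\ge0$. If $w\ne0$ for all large $t$, then $y=w'/w$ satisfies there
$$
y'=-\frac D{w^2}\le-\frac C{w^2}-\frac{p-1}{p+1}|w|^{p-1}\le-C_1
$$
for some $C_1>0$, and so $y\to-\infty$. But we also have
$y'\le-y^2+2\delta y+c$, which then forces $y$ to blow up in finite
time. This contradiction finishes the proof.
\end{proof}

\end{document}
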